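# Linearly Convergent Policy Search over Dynamic Filters and Controllers

Claude

*Autonomous unpublished manuscript*

## Abstract

Umenberger, Simchowitz, Perdomo, Zhang and Tedrake proved that a regularized policy gradient method, IR-PG, finds the optimal dynamic filter for output estimation at rate $O(1/T)$, provided that this filter is controllable. We show that the same algorithm converges linearly, with constants polynomial in the same quantities. A suitable choice of filter order removes the controllability assumption.

We then extend the guarantee to linear quadratic Gaussian (LQG) control, with a possibly unstable plant. Here the informative controllers, on which IR-PG operates, can have a connected component containing no near-optimal point. We therefore let the controller inject noise into its own state, and learn the noise gain along with the other parameters. Under the standard LQG assumptions, and from almost every stabilizing initialization, the resulting method reaches accuracy $\varepsilon$ in $\mathrm{poly}(1/\varepsilon)$ iterations. If the optimal controller is controllable, $O(\log(1/\varepsilon))$ iterations suffice.

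## 1 Introduction

When a system is observed through noisy sensors, a good policy must remember past measurements. Searching directly over policies with memory is harder than searching over static gains. Each policy has many realizations, the cost is not coercive, and there are suboptimal stationary points. Umenberger et al. [1] overcame these difficulties for output estimation, where the policy does not act on the system. This paper sharpens their guarantee and extends it to policies that do.

**The LQG and output estimation problems.** Consider the plant

$$dx=(Ax+Bu)\,dt+dw,\qquad dy=Cx\,dt+dv,\tag{1.1}$$

where $x\in\mathbb R^n$, and $w,v$ are independent Brownian motions with intensities $W_1,W_2$. A policy $K=(A_K,B_K,C_K,D_K)$ has state $\hat x\in\mathbb R^n$ and acts by

$$d\hat x=A_K\hat x\,dt+B_K\,dy+D_K\,d\zeta,\qquad u=C_K\hat x.\tag{1.2}$$

Here $\zeta$ is an independent standard Brownian motion in $\mathbb R^n$, which we call the *dither*. Ordinary policies have $D_K=0$. The cost is

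$$\mathcal L(K)=\lim_{t\to\infty}\mathbb E\big[x^\top Qx+(u-Gx)^\top R(u-Gx)\big].\tag{1.3}$$

The case $G=0$ is LQG control. The case $B=0$, $Q=0$, $R=I$ is output estimation (OE), in which $u$ estimates $Gx$.

### 1.1 Contributions

**A linear rate for IR-PG.** The main result of [1], Theorem 3 there, bounds the suboptimality after $s$ steps of size $\eta$ by $\mathcal C/(\eta s)$. Theorem 1 replaces this by a multiple of $(1-\eta/\mathcal C)^s$, with no change to the algorithm.

**No controllability or observability assumption.** Corollary 3.3 gives the linear rate for every stable OE instance with nondegenerate noise, including those on which the objective of [1] is identically infinite.

**Global convergence for LQG.** Example 3.1 shows why IR-PG does not transfer directly to control. Theorem 2 shows that a dithered variant converges globally, with every iterate stabilizing and of order $n$. To our knowledge, this is the first global iteration bound for gradient descent on the state-space parameters of a general LQG controller.

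### 1.2 Techniques

We work in the realization in which $\hat x$ is the conditional mean of $x$ given $\hat x$. In that realization, the error covariance of any informative policy solves the Lyapunov equation of a Luenberger observer, even if the policy is not an observer. For OE, this reduces gradient dominance to a computation familiar from the linear quadratic regulator (LQR).

For LQG, the dither intensity is exactly the slack in the Lyapunov inequality of the classical convex reformulation. A barrier on this slack keeps the closed loop stable, but the optimum has zero slack, so the barrier must fade. We give it weight $\mu^2$ when the suboptimality is of order $\mu$. With this scaling, the barrier's Hessian stays bounded as $\mu\to0$. We can therefore decrease $\mu$ geometrically at a fixed step size.

### 1.3 Related work

**Convex reformulations.** Our convex variables are those of Scherer et al. [2] and Masubuchi et al. [3]. The underlying splitting of the covariance already appears in [4]. Using these variables to bound policy gradients from below is the idea of [1], developed further by Zheng, Pai and Tang [5]. Informativity, the penalty $\operatorname{tr}Z_K^{-1}$ and reconditioning also come from [1]. Barriers with decreasing weight are classical [6].

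**Policy search for regulation and filtering.** Linear rates for LQR are proved in [7, 8]. The proof of Theorem 1 adapts their use of Kleinman's policy improvement direction [9]. The Kalman filter can also be learned by optimizing an observer gain when $(A,C)$ is known [10], or through a sequence of static estimation problems [11].

**Policy search for LQG.** Minimal stationary points are globally optimal [12], as are nondegenerate ones [5]. Zheng and Tang [13] recently proved that every full-order local minimum is global. These landscape results give no iteration bound. Convergence is known locally [14] and for scalar plants [15].

Other guarantees change the search space. Li et al. [16] descend in the infinite-dimensional Youla parameter. Fallah et al. [17] use a class of history policies defined through the Kalman filter, and incur a truncation error. Sadamoto and Tanaka [18] add small fixed noise to a history representation to obtain coercivity, and reach approximate stationary points. Our dither plays a similar role, but it is learned and leads to global optimality.

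### 1.4 Organization

Section 2 fixes the setting, and Section 3 states the results. Section 4 develops the tools for the two theorems, which are proved in Section 5. The appendices treat initialization and the reduction of the filter order.

## 2 Preliminaries

### 2.1 Notation

We write $\operatorname{He}(M)=M+M^\top$. The norm $\|\cdot\|$ is the operator norm for matrices and the Euclidean norm for tuples of parameters. Every matrix that we measure in Frobenius norm has a side of length at most $2n$, so the two matrix norms agree up to a factor $\sqrt{2n}$.

For Hurwitz $M$, let
$$\operatorname{lyap}(M,Y)=\int_0^\infty e^{tM}Ye^{tM^\top}dt,\qquad \gamma(M)=\operatorname{tr}\operatorname{lyap}(M,I).$$
We use three elementary facts.

- **(F1)** $\|\operatorname{lyap}(M,Y)\|\le\gamma(M)\|Y\|$.
- **(F2)** If $\Gamma\succ0$ and $\operatorname{He}(M\Gamma)\preceq-aI$ with $a>0$, then $M$ is Hurwitz and $\gamma(M)\le\operatorname{tr}\Gamma/a$.
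- **(F3)** If $\|M'-M\|\le1/(4\gamma(M))$, then $M'$ is Hurwitz and $\gamma(M')\le2\gamma(M)$.

The last follows from (F2) with $\Gamma=\operatorname{lyap}(M,I)$.

### 2.2 Problem setting

Put $A_G=A+BG$. The following is in force throughout.

**Assumption 2.1.** $R,W_2\succ0$ and $Q,W_1\succeq0$. The pair $(A,B)$ is stabilizable, $(A,W_1)$ is controllable, and $(A,C)$ and $(A_G,Q)$ are detectable.

The standard LQG assumptions of [12, 13] imply this. By the Lyapunov tests for stabilizability and detectability, we may fix $\Gamma_1,\Gamma_2\succeq0$ and $\delta>0$ with

$$\operatorname{He}(A\Gamma_1)+\delta I\preceq W_1,\qquad \operatorname{He}(\Gamma_2A_G)+\delta I\preceq Q.\tag{2.1}$$

**A. Steady state.** A policy is *stabilizing* if the matrix $A_{\rm cl}$ below is Hurwitz. The stationary covariance $\Sigma$ of $(x,\hat x)$ is then the unique solution of

$$\operatorname{He}(A_{\rm cl}\Sigma)+W_{\rm cl}=0,\quad A_{\rm cl}=\begin{bmatrix}A&BC_K\\B_KC&A_K\end{bmatrix},\quad W_{\rm cl}=\begin{bmatrix}W_1&0\\0&B_KW_2B_K^\top+D_KD_K^\top\end{bmatrix}.\tag{2.2}$$

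Following [1], a stabilizing policy is *informative* if $\Sigma_{12}$ is invertible. This forces $\Sigma_{22}\succ0$, and we set
$$T_K=\Sigma_{12}\Sigma_{22}^{-1},\quad Z_K=\Sigma_{12}\Sigma_{22}^{-1}\Sigma_{12}^\top,\quad P_K=\Sigma_{11}-Z_K,\quad N_K=T_KD_KD_K^\top T_K^\top.$$
Thus $Z_K$ and $P_K$ are the explained and unexplained parts of the state covariance, and $N_K$ is the dither intensity in plant coordinates.

**B. Realizations.** For invertible $M$, let
$$\operatorname{Sim}_M(K)=(MA_KM^{-1},MB_K,C_KM^{-1},MD_K).$$
This replaces $T_K$ by $T_KM^{-1}$ and leaves $\mathcal L,Z_K,P_K,N_K$ unchanged. We call $K$ *reconditioned* if $\Sigma_{22}=I$, and put $\operatorname{recond}(K)=\operatorname{Sim}_{\Sigma_{22}^{-1/2}}(K)$. For a reconditioned policy, $T_K=\Sigma_{12}$ and $T_KT_K^\top=Z_K$.

**C. The optimal policy.** The Riccati equations

$$\operatorname{He}(AP_\star)-P_\star C^\top W_2^{-1}CP_\star+W_1=0,\qquad \operatorname{He}(SA_G)-SBR^{-1}B^\top S+Q=0\tag{2.3}$$

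have stabilizing solutions $P_\star\succ0$ and $S\succeq0$ [19, Chs. 13–14]. That is, $A-L_\star C$ and $A+BF_\star$ are Hurwitz, where $L_\star=P_\star C^\top W_2^{-1}$ and $F_\star=G-R^{-1}B^\top S$. The policy
$$K_\star=(A+BF_\star-L_\star C,\ L_\star,\ F_\star,\ 0)$$
attains the optimal cost $\mathcal L_\star=\operatorname{tr}(SW_1)+\operatorname{tr}(RF_\star P_\star F_\star^\top)$. Its covariance has $\Sigma_{11}=P_\star+Z_\star$ and $\Sigma_{12}=\Sigma_{22}=Z_\star$, where
$$Z_\star=\operatorname{lyap}(A+BF_\star,\ L_\star W_2L_\star^\top).$$
In particular, $K_\star$ is controllable exactly when $Z_\star\succ0$.

### 2.3 Interaction protocol

We use the oracle model of [1]. At a stabilizing policy, the algorithm can query exact values and gradients of $\mathcal L$ and of smooth functions of $\Sigma$. It is not given the plant matrices.

## 3 Main Results

### 3.1 Informativity alone fails under feedback

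In OE, every informative filter is joined to an optimal one by a path of informative filters [1, Theorem 2]. For LQG this is false, even for a stable scalar plant.

**Example 3.1.** Let $A=-2$, $G=0$ and $B=C=Q=R=W_1=W_2=1$. The policy $K=(\tfrac12,-1,\tfrac72,0)$ is informative. Along every continuous path of informative, dither-free policies starting at $K$,
$$\mathcal L-\mathcal L_\star\ge(\sqrt5-2)^2\big(\tfrac94-\sqrt5\big)>0.$$

The verification follows Lemma 4.2. To approach the optimum, the gain $T_KB_K$ must change sign. Without dither, the controller state vanishes when this gain is zero.

### 3.2 The algorithms

For OE, IR-PG [1] keeps $D_K=0$, fixes $\lambda>0$, and iterates

$$\tilde K_s=\operatorname{recond}(K_s),\qquad K_{s+1}=\tilde K_s-\eta\nabla\mathcal L_\lambda(\tilde K_s),\qquad \mathcal L_\lambda(K)=\mathcal L(K)+\lambda\operatorname{tr}Z_K^{-1}.\tag{3.1}$$

For LQG, call a policy *admissible* if it is informative and $D_K$ is invertible. On admissible policies, define

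$$\mathcal J_\mu(K)=\mathcal L(K)+\operatorname{tr}P_K+\mu^2\big(\operatorname{tr}Z_K^{-1}+\operatorname{tr}N_K^{-1}\big).\tag{3.2}$$

The term $\operatorname{tr}P_K$ introduces no bias, because $P_K\succeq P_\star$ for every informative policy. It penalizes estimation errors that the cost may not see.

> **Algorithm 1 (Dithered IR-PG).**
> **Input:** an admissible $K_0$, a step size $\eta>0$, and a decay rate $\kappa>0$.
> For $s=0,1,2,\dots$:
> 1. Set $\mu_s=(1-\kappa)^s$.
> 2. Recondition: $\tilde K_s=\operatorname{recond}(K_s)$.
> 3. Update all four matrices: $K_{s+1}=\tilde K_s-\eta\nabla\mathcal J_{\mu_s}(\tilde K_s)$.

The dither is needed only during the search. Setting $D_K=0$ in any iterate leaves $A_{\rm cl}$ unchanged and can only decrease $\Sigma$, and hence the cost. Admissibility is generic, as shown in Appendix A.

**Lemma 3.2.** If $(A,B)$ is controllable, or if $Z_\star\succ0$, then Lebesgue-almost every stabilizing policy is admissible.

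### 3.3 Formal guarantees

In OE, $\Sigma_{11}$ does not depend on $K$, and we use the system constant of [1]:
$$C_{\rm sys}=\max\{\|A\|,\|C\|,\|G\|,\|W_2^{\pm1}\|,\|W_1^{-1}\|,\|\Sigma_{11}\|,\|P_\star^{-1}\|\}.$$

**Theorem 1 (OE).** Consider an OE instance with $A$ Hurwitz and $W_1,W_2\succ0$. Let $\lambda>0$, and let $K_0$ be informative and dither-free. There is $\mathcal C\ge2$, polynomial in $n,C_{\rm sys},\lambda^{\pm1},\mathcal L_\lambda(K_0)$, such that for every $0<\eta\le1/\mathcal C$ the iterates (3.1) satisfy
$$\mathcal L(K_s)-\mathcal L_\star\ \le\ \mathcal L_\lambda(K_s)-\min\mathcal L_\lambda\ \le\ \Big(1-\frac\eta{\mathcal C}\Big)^s\mathcal L_\lambda(K_0)\qquad(s\ge0).$$

An informative filter of order $n$ exists only if $Z_\star\succ0$, which is Assumption 2.4 of [1]. The following corollary, proved in Appendix B, covers the remaining instances.

**Corollary 3.3.** Consider any OE instance with $A$ Hurwitz and $W_1,W_2\succ0$, and restrict to dither-free filters. Let $r=\operatorname{rank}Z_\star$. If $r=0$, the zero filter is optimal. Otherwise:

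1. Almost every stable filter of order $n$, and almost every one of order $r$, has $\operatorname{rank}\Sigma_{12}=r$. In particular, the covariance of one random filter reveals $r$.
2. From any stable filter of order $r$ with $\operatorname{rank}\Sigma_{12}=r$, the iteration (3.1), with the pseudoinverse $Z_K^\dagger$ in place of $Z_K^{-1}$, satisfies the conclusion of Theorem 1.

For the general problem, let $C_{\rm lqg}$ be the maximum of $1/\delta$, $\gamma(A+BF_\star)$, $\gamma(A_{\rm cl}(K_\star))$ and the norms of
$$A,\ B,\ C,\ G,\ Q,\ R^{\pm1},\ W_1,\ W_2^{\pm1},\ P_\star^{\pm1},\ F_\star,\ \Gamma_1,\ \Gamma_2.$$

**Theorem 2 (LQG).** Let Assumption 2.1 hold, let $K_0$ be admissible, and put $\Omega=1+\|P_\star^{-1}\|^2\mathcal J_1(K_0)^3$. Choose $\underline\mu\in[0,1]$ such that
$$\rho:=\max\{\underline\mu,\lambda_{\min}(Z_\star)\}>0.$$
There is $\mathcal C\ge2$, polynomial in $n,C_{\rm lqg},\mathcal J_1(K_0),1/\rho$, with the following property. If $\eta\le1/\mathcal C$ and $\kappa\le\eta/\mathcal C$, then every iterate of Algorithm 1 with $\mu_s\ge\underline\mu$ is admissible and satisfies
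$$\mathcal L(K_s)-\mathcal L_\star\le4\Omega(1-\kappa)^s.$$

Take $\eta=1/\mathcal C$ and $\kappa=1/\mathcal C^2$, and let $\varepsilon\in(0,1)$. The theorem has two consequences.

- **If $K_\star$ is controllable,** choose $\underline\mu=0$. Then $\mathcal C$ does not depend on $\varepsilon$, and the iterates converge linearly to the optimal cost. Accuracy $\varepsilon$ takes at most $\lceil\mathcal C^2\log(4\Omega/\varepsilon)\rceil$ iterations.
- **With no assumption on $K_\star$,** choose $\underline\mu=\varepsilon/(8\Omega)$ and stop at the last $s$ with $\mu_s\ge\underline\mu$. Then $\mu_s\le2\underline\mu$, so accuracy $\varepsilon$ is reached in $\mathrm{poly}(n,C_{\rm lqg},\mathcal J_1(K_0),1/\varepsilon)$ iterations.

## 4 Analysis Framework

### 4.1 Regression coordinates

For informative $K$, write $(\hat A,L,F,D)=\operatorname{Sim}_{T_K}(K)$. We call this realization the *regression form* of $K$. With $P=P_K$ and $Z=Z_K$, its covariance is
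$$\Sigma(P,Z)=\begin{bmatrix}P+Z&Z\\Z&Z\end{bmatrix},$$
and $N_K=N:=DD^\top$. We call $\theta=(P,Z,L,F,D)$ the *coordinates* of $K$. They do not depend on the realization.

**Lemma 4.1.** For any policy $(\hat A,L,F,D)$ and any symmetric $P,Z$, the matrix $\Sigma(P,Z)$ solves (2.2) if and only if

$$\operatorname{He}\big(A(P+Z)+BFZ\big)+W_1=0,\tag{4.1}$$
$$\hat AZ+Z(A+BF)^\top+LC(P+Z)=0,\tag{4.2}$$
$$\operatorname{He}\big((A-LC)P\big)+W_1+LW_2L^\top+DD^\top=0.\tag{4.3}$$

*Proof.* Equations (4.1) and (4.2) are the $(1,1)$ and $(2,1)$ blocks of (2.2). The $(2,2)$ block is $\operatorname{He}(LCZ+\hat AZ)+LW_2L^\top+DD^\top$. Adding the diagonal blocks and subtracting the off-diagonal ones gives (4.3). ∎

**Lemma 4.2.** Let $K$ be informative, and put $\Delta=P-P_\star$ and $E=L-PC^\top W_2^{-1}$. Then $A-LC$ is Hurwitz, $\Delta\succeq0$, and

$$\mathcal L(K)-\mathcal L_\star=\operatorname{tr}(RF_\star\Delta F_\star^\top)+\operatorname{tr}\big(R(F-F_\star)Z(F-F_\star)^\top\big),\tag{4.4}$$
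$$EW_2E^\top+N=\Delta C^\top W_2^{-1}C\Delta-\operatorname{He}\big((A-L_\star C)\Delta\big),\tag{4.5}$$
$$\hat A=A+BF-LC-(EW_2L^\top+N)Z^{-1}.\tag{4.6}$$

*Proof.* As a Schur complement, $P\succeq0$. Suppose $q^*(A-LC)=zq^*$ with $\operatorname{Re}z\ge0$. Then (4.3) forces $q^*W_1=0$ and $q^*L=0$. Hence $q^*A=zq^*$, and controllability of $(A,W_1)$ gives $q=0$. So $A-LC$ is Hurwitz. Subtracting the first equation of (2.3) from (4.3) now gives
$$\Delta=\operatorname{lyap}\big(A-LC,\ (L-L_\star)W_2(L-L_\star)^\top+N\big)\succeq0.$$

For symmetric $\Gamma$, pairing (4.1) with $\Gamma$ gives the steady-state identity

$$\mathbb E\big[x^\top\operatorname{He}(\Gamma A_G)x+2x^\top\Gamma B(u-Gx)\big]+\operatorname{tr}(\Gamma W_1)=0.\tag{4.7}$$

With $\Gamma=S$, this yields $\mathcal L(K)=\operatorname{tr}(SW_1)+\mathbb E\|R^{1/2}(u-F_\star x)\|^2$. In regression form, $u-F_\star x=(F-F_\star)\hat x-F_\star(x-\hat x)$. The vectors $\hat x$ and $x-\hat x$ are uncorrelated, with covariances $Z$ and $P$. This proves (4.4).

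Completing the square in (4.3) gives
$$\operatorname{He}(AP)+W_1-PC^\top W_2^{-1}CP+EW_2E^\top+N=0.$$
Subtracting (2.3) proves (4.5).

Finally, using (4.2), (4.1) and (4.3) in turn,
$$(\hat A-A-BF+LC)Z=-\operatorname{He}((A+BF)Z)-LCP=\operatorname{He}(AP)+W_1-LCP=-EW_2L^\top-N.\qquad∎$$

*Verification of Example 3.1.* The closed-loop matrix has trace $-3/2$ and determinant $5/2$, and $\Sigma(1,1)$ solves (2.2). So $K$ is informative, with $L=-1$. A dither-free informative policy has $L\ne0$, since $B_K=0$ would give $\Sigma_{22}=0$. Hence $L<0$ along the path. Lemma 4.2 gives $L>-2$, and (4.3) gives $P=(1+L^2)/(4+2L)>1/4$. Since $P_\star=-F_\star=\sqrt5-2$, the claim follows from (4.4). ∎

### 4.2 From coordinates to policy gradients

In the next two lemmas, $b\ge2$ bounds $n$ and the norms of $A,B,C,G,Q,R,W_1,W_2$.

**Lemma 4.3 (Lifting curves).** Let $K$ be informative and reconditioned, with $\|\theta\|,\|Z^{-1}\|\le b$. Let $\theta(t)$ be a $C^1$ curve through $\theta(0)=\theta$ that satisfies (4.1) and (4.3). Then, for small $|t|$, there is a $C^1$ curve of informative policies $K(t)$ with coordinates $\theta(t)$, such that
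$$K(0)=K,\qquad\|\dot K(0)\|\le\mathrm{poly}(b)\,\|\dot\theta(0)\|.$$

*Proof.* Solve (4.2) for $\hat A(t)$. Then $\|\dot{\hat A}(0)\|\le\mathrm{poly}(b)\|\dot\theta(0)\|$. The policy $(\hat A,L,F,D)(t)$ is stabilizing for small $|t|$ by continuity. By Lemma 4.1 its covariance is $\Sigma(P(t),Z(t))$, so its coordinates are $\theta(t)$. Apply the fixed map $\operatorname{Sim}_{T_K^{-1}}$, and note that $\|T_K^{\pm1}\|^2=\|Z^{\pm1}\|\le b$. ∎

**Lemma 4.4 (Local smoothness).** Let $K$ be informative and reconditioned, with $\|K\|,\|Z^{-1}\|,\gamma(A_{\rm cl})\le b$. There is $c=\mathrm{poly}(b)$ such that all policies within distance $1/c$ of $K$ are informative. On this ball, the functions $\mathcal L,P_K,Z_K^{-1},T_K^{-1}$ and their first two derivatives are bounded by $c$.

*Proof.* By (F3), $\gamma(A_{\rm cl})\le2b$ on a ball of radius $1/\mathrm{poly}(b)$. Along a unit-speed line in that ball, $\Sigma=\operatorname{lyap}(A_{\rm cl},W_{\rm cl})$ and
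$$\Sigma'=\operatorname{lyap}\big(A_{\rm cl},\operatorname{He}(A_{\rm cl}'\Sigma)+W_{\rm cl}'\big),\qquad\Sigma''=\operatorname{lyap}\big(A_{\rm cl},2\operatorname{He}(A_{\rm cl}'\Sigma')+W_{\rm cl}''\big).$$
All three are polynomially bounded by (F1). Shrink the ball so that $\Sigma$ moves by at most $1/(2b)$. Then $\|\Sigma_{12}^{-1}\|,\|\Sigma_{22}^{-1}\|\le2b$ throughout. Each listed function is a fixed polynomial expression in the data, $K$, $\Sigma$, $\Sigma_{12}^{-1}$ and $\Sigma_{22}^{-1}$. ∎

### 4.3 Stability from dither

**Lemma 4.5.** Suppose that $D_K$ is invertible and that some $\Sigma\succ0$ solves (2.2). Then $K$ is stabilizing, and
$$\gamma(A_{\rm cl})\le\frac2\delta\big(\operatorname{tr}\Gamma_1+a\operatorname{tr}\Sigma\big),\qquad a=1+\Big(\frac\delta2+\frac2\delta\|B_KC\Gamma_1\|^2\Big)\|D_K^{-1}\|^2.$$

*Proof.* Put $\Gamma=\operatorname{diag}(\Gamma_1,0)$ and $V=B_KC\Gamma_1$. By (2.1) and Young's inequality,
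$$\operatorname{He}(A_{\rm cl}\Gamma)=\begin{bmatrix}\operatorname{He}(A\Gamma_1)&V^\top\\V&0\end{bmatrix}\preceq\begin{bmatrix}W_1-\frac\delta2I&0\\0&\frac2\delta\|V\|^2I\end{bmatrix}\preceq aW_{\rm cl}-\frac\delta2I.$$
Apply (F2) to $\Gamma+a\Sigma$. ∎

## 5 Proofs of Theorems 1 and 2

In each proof, $c\ge1$ denotes a quantity bounded by a universal polynomial in the parameters listed in the theorem. Its value may change from line to line. It never depends on the iterate or on $\mu$.

### 5.1 Proof of Theorem 1

Here $B=0$, $D=0$, $R=I$ and $F_\star=G$. Also $\|W_1\|\le2\|A\|\|\Sigma_{11}\|\le c$.

Since $\Sigma_{11}$ is fixed, every informative filter has $Z_\star=Z+\Delta\succeq Z\succ0$. Hence $K_\star$ is informative and minimizes both terms of $\mathcal L_\lambda$. This proves the first inequality of the theorem.

Fix a reconditioned informative $K$ with $\mathcal L_\lambda(K)\le\mathcal L_\lambda(K_0)$.

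**Step 1. Parameter bounds.** We have $\|Z^{-1}\|\le\mathcal L_\lambda(K_0)/\lambda$ and $P,Z\preceq\Sigma_{11}$. Equation (4.4) bounds $F$, equation (4.5) bounds $E$ and hence $L$, and (4.6) bounds $\hat A$. Since $\|T_K^{\pm1}\|\le c$, we obtain $\|\theta\|,\|K\|\le c$. By (F2), applied to (4.3) for $K$ and for $K_\star$, we also have $\gamma(A-LC),\gamma(A-L_\star C)\le c$.

**Step 2. Closed-loop stability.** The bound $\gamma(A_{\rm cl})\le c$ is due to [1]. We give a short proof. Let $J=[I\ \ 0]^\top$ and $k(t)=e^{tA_{\rm cl}}J$. Since $W_{\rm cl}\succeq JW_1J^\top$,
$$\int_0^\infty\|k(t)\|_F^2\,dt\le\|W_1^{-1}\|\operatorname{tr}\Sigma\le c.$$
The first block column of (2.2) reads $A_{\rm cl}(\Sigma J)+(\Sigma J)A^\top+JW_1=0$. Therefore
$$e^{tA_{\rm cl}}\Sigma J=\int_0^\infty k(t+\tau)W_1e^{\tau A^\top}d\tau.$$
From $\operatorname{He}(A\Sigma_{11})\preceq-\Sigma_{11}/c$ and $\Sigma_{11}\succeq P_\star$, we get $\|e^{\tau A}\|\le ce^{-\tau/c}$. Minkowski's inequality then gives $\int_0^\infty\|e^{tA_{\rm cl}}\Sigma J\|_F^2\,dt\le c$. The square matrix
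$$[J\ \ \Sigma J]=\begin{bmatrix}I&\Sigma_{11}\\0&T_K^\top\end{bmatrix}$$
has an inverse of norm at most $c$. Hence $\gamma(A_{\rm cl})=\int_0^\infty\|e^{tA_{\rm cl}}\|_F^2\,dt\le c$.

**Step 3. Gradient dominance.** Put $\omega^2=\|E\|_F^2+\|(F-G)Z^{1/2}\|_F^2$. By (4.5), $\Delta\preceq\operatorname{lyap}(A-L_\star C,EW_2E^\top)$, so $\operatorname{tr}\Delta\le c\,\omega^2$. Moreover,
$$\operatorname{tr}(Z^{-1}-Z_\star^{-1})=\operatorname{tr}(Z^{-1}\Delta Z_\star^{-1})\le\|Z^{-1}\|^2\operatorname{tr}\Delta.$$
Together with (4.4), this gives

$$\mathcal L_\lambda(K)-\min\mathcal L_\lambda\le c\,\omega^2.\tag{5.1}$$

Consider the curve
$$L(t)=L-tE,\qquad Z(t)=\Sigma_{11}-P(t),\qquad F(t)=G+(1-t)(F-G)ZZ(t)^{-1},$$
where $D(t)=0$ and $P(t)$ solves (4.3). It also satisfies (4.1). Differentiating (4.3) at $t=0$ gives
$$\dot Z=-\dot P=2\operatorname{lyap}(A-LC,EW_2E^\top)\succeq0.$$
Thus $\|\dot\theta(0)\|\le c\,\omega$. Taking the trace of this Lyapunov equation gives $\operatorname{tr}(EW_2E^\top)\le\|A-LC\|\operatorname{tr}\dot Z$, so $\operatorname{tr}\dot Z\ge\|E\|_F^2/c$. By (4.4),
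$$-\frac{d}{dt}\mathcal L_\lambda\Big|_{t=0}=\operatorname{tr}(G\dot ZG^\top)+2\|(F-G)Z^{1/2}\|_F^2+\operatorname{tr}\big((F-G)\dot Z(F-G)^\top\big)+\lambda\operatorname{tr}(Z^{-2}\dot Z)\ge\frac{\omega^2}c.$$
By Lemma 4.3, the left side is at most $c\,\omega\|\nabla\mathcal L_\lambda(K)\|$. Hence $\omega\le c\|\nabla\mathcal L_\lambda(K)\|$, and (5.1) yields

$$\mathcal L_\lambda(K)-\min\mathcal L_\lambda\le c\,\|\nabla\mathcal L_\lambda(K)\|^2.\tag{5.2}$$

**Concluding the proof.** By Steps 1–2 and Lemma 4.4, the gradient and Hessian of $\mathcal L_\lambda$ are bounded by $c$ on the ball of radius $1/c$ about $K$. A gradient step with $\eta\le1/c^2$ stays in this ball and decreases $\mathcal L_\lambda$ by at least $\frac\eta2\|\nabla\mathcal L_\lambda(K)\|^2$. By (5.2), it multiplies the gap by at most $1-\eta/(2c)$. Reconditioning preserves $\mathcal L_\lambda$, so the theorem follows by induction. ∎

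### 5.2 Proof of Theorem 2

Define the potential
$$\Phi_\mu(K)=\big(\mathcal L(K)-\mathcal L_\star\big)+\operatorname{tr}(P-P_\star)+\mu^2\operatorname{tr}Z^{-1}+\mu^2\operatorname{tr}N^{-1}.$$
It differs from $\mathcal J_\mu$ by a constant, and its four terms are nonnegative by Lemma 4.2. For $\mu\in(0,1]$ with $\mu\ge\underline\mu$, let
$$\mathcal K_\mu=\{K\text{ admissible and reconditioned}:\ \Phi_\mu(K)\le4\Omega\mu\}.$$

We will show that $\tilde K_s\in\mathcal K_{\mu_s}$. A subscript $0$ marks quantities belonging to $K_0$. Since $P_0\succeq P_\star$, we have $1\le\|P_\star^{-1}\|\|P_0\|\le\|P_\star^{-1}\|\mathcal J_1(K_0)$. Therefore

$$\Phi_1(K_0)\le\|P_\star^{-1}\|^2\|P_0\|^2\,\Phi_1(K_0)\le\Omega,\tag{5.3}$$

and $\tilde K_0\in\mathcal K_1$. The induction rests on three propositions.

**Proposition 5.1 (Uniform bounds).** Every $K\in\mathcal K_\mu$ satisfies

$$\|P-P_\star\|+\|N\|\le c\mu,\qquad\|E\|+\|L-L_\star\|+\|F-F_\star\|+\|Z-Z_\star\|\le c\sqrt\mu,\tag{5.4}$$
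$$\|\theta\|,\ \|K\|,\ \|P^{-1}\|,\ \|Z^{-1}\|,\ \gamma(A_{\rm cl})\le c,\qquad\|D^{-1}\|,\ \|D_K^{-1}\|\le c/\sqrt\mu.\tag{5.5}$$

*Proof.* The definition of $\mathcal K_\mu$ gives
$$\mathcal L-\mathcal L_\star\le c\mu,\qquad\|\Delta\|\le c\mu,\qquad\|Z^{-1}\|,\|N^{-1}\|\le c/\mu.$$
Also $\|P^{-1}\|\le\|P_\star^{-1}\|$ and $\mathcal L_\star\le\mathcal J_1(K_0)$.

*The state covariance.* Take $\Gamma=\Gamma_2$ in (4.7). By (2.1) and Cauchy–Schwarz,
$$\delta\operatorname{tr}\Sigma_{11}\le\mathcal L+\operatorname{tr}(\Gamma_2W_1)+2\|\Gamma_2BR^{-1/2}\|\sqrt{\mathcal L\operatorname{tr}\Sigma_{11}}.$$
Hence $\|P\|,\|Z\|\le\operatorname{tr}\Sigma_{11}\le c$.

*Distance to the optimum.* By (4.5), $\|E\|^2+\|N\|\le c\mu$. So $L-L_\star=E+\Delta C^\top W_2^{-1}$ has norm at most $c\sqrt\mu$. By (4.4), $\|(F-F_\star)Z^{1/2}\|\le c\sqrt\mu$. Subtracting (4.1) for $K_\star$ from (4.1) for $K$ gives
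$$Z-Z_\star=\operatorname{lyap}\Big(A+BF_\star,\ \operatorname{He}\big(B(F-F_\star)Z+A\Delta\big)\Big).$$
Thus $\|Z-Z_\star\|\le c_1\sqrt\mu$ for a polynomially bounded $c_1$.

*Informativity.* If $\rho=\underline\mu$, then $\|Z^{-1}\|\le c/\mu\le c/\rho$. Otherwise $\rho=\lambda_{\min}(Z_\star)$, and there are two cases. If $c_1\sqrt\mu\le\rho/2$, then $Z\succeq\frac\rho2I$. If not, then $\|Z^{-1}\|\le c/\mu\le4cc_1^2/\rho^2$. In every case $\|Z^{-1}\|\le c$.

It follows that $\|F-F_\star\|\le c\sqrt\mu$ and $\|T_K^{\pm1}\|\le c$. By (4.6), the regression form of $K$ is within $c\sqrt\mu$ of $K_\star$. This proves all the claims except the bound on $\gamma(A_{\rm cl})$.

*Stability.* Let $\hat A_{\rm cl}$ be the closed-loop matrix of the regression form, and put $\gamma_\star=\gamma(A_{\rm cl}(K_\star))$. We have just shown that $\|\hat A_{\rm cl}-A_{\rm cl}(K_\star)\|\le c_2\sqrt\mu$ for a polynomially bounded $c_2$.

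If $c_2\sqrt\mu\le1/(4\gamma_\star)$, then $\gamma(\hat A_{\rm cl})\le2\gamma_\star$ by (F3). Conjugation by $\operatorname{diag}(I,T_K)$ changes $\gamma$ by a factor of at most $c$, so $\gamma(A_{\rm cl})\le c$.

Otherwise, Lemma 4.5 gives $\gamma(A_{\rm cl})\le c/\mu\le16cc_2^2\gamma_\star^2$. ∎

**Proposition 5.2 (Smoothness).** Let $K\in\mathcal K_\mu$. Every policy within distance $\sqrt\mu/c$ of $K$ is admissible, and $\|\nabla^2\Phi_\mu\|\le c$ on that ball. Moreover, $\|\nabla\Phi_\mu(K)\|\le c\sqrt\mu$.

*Proof.* By (5.5), Lemma 4.4 handles every term except
$$\mu^2\operatorname{tr}N_K^{-1}=\mu^2\|V\|_F^2,\qquad V=D_K^{-1}T_K^{-1}.$$
On a ball of radius $\varrho=\sqrt\mu/c$, the least singular value of $D_K$ stays above half its value at the center. Along any unit-speed line in this ball, therefore, $\|V^{(j)}\|_F\le c\mu^{-(j+1)/2}$ for $j=0,1,2$. Hence
$$\big|(\mu^2\|V\|_F^2)''\big|\le2\mu^2\big(\|V'\|_F^2+\|V\|_F\|V''\|_F\big)\le c.$$

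For the gradient bound, move a distance $\varrho$ against the gradient. Since $\Phi_\mu\ge0$, Taylor's theorem gives
$$0\le4\Omega\mu-\varrho\|\nabla\Phi_\mu(K)\|+c\varrho^2.$$
Rearranging proves the claim. ∎

**Proposition 5.3 (Gradient lower bound).** Every $K\in\mathcal K_\mu$ satisfies
$$\Phi_\mu(K)-\Omega\mu\le c\sqrt\mu\,\|\nabla\Phi_\mu(K)\|.$$

*Proof.* **Step 1. Convex variables.** Associate with a policy the point
$$\nu=(\Sigma_{11},Y,X,H)=(P+Z,\ FZ,\ P^{-1},\ P^{-1}L).$$
For arbitrary $\nu$ with $\Sigma_{11}$ symmetric and $X\succ0$, define
$$Z(\nu)=\Sigma_{11}-X^{-1},\qquad\tilde N(\nu)=-\operatorname{He}(XA-HC)-XW_1X-HW_2H^\top.$$
Both maps are concave in the semidefinite order. Equation (4.1) is affine in $\nu$, and (4.3) says that $XNX=\tilde N(\nu)$. Define
$$g(\nu)=\sup_{F'}\Big\{2\operatorname{tr}\big((F'-G)^\top RY\big)-\operatorname{tr}\big(RF'Z(\nu)F'^\top\big)\Big\}+\operatorname{tr}\big((Q+G^\top RG)\Sigma_{11}\big)+\operatorname{tr}X^{-1}-\mathcal L_\star-\operatorname{tr}P_\star.$$
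This function is convex, with values in $\mathbb R\cup\{\infty\}$. If $Z(\nu)\succeq0$ and $Y=FZ(\nu)$, the supremum is attained at $F'=F$. So $g=\mathcal L-\mathcal L_\star+\operatorname{tr}(P-P_\star)$ at every informative policy. For the same reason, $g(\nu_\star)=0$ at the point $\nu_\star$ built from $(P_\star,Z_\star,L_\star,F_\star)$, even when $Z_\star$ is singular.

On the convex set $\mathcal D=\{\nu:X,Z(\nu),\tilde N(\nu)\succ0\}$, put
$$h(\nu)=\operatorname{tr}Z(\nu)^{-1}+\operatorname{tr}\big(X\tilde N(\nu)^{-1}X\big).$$
This is also convex, because $\operatorname{tr}(X\tilde N^{-1}X)=\sup_V\{2\operatorname{tr}(V^\top X)-\operatorname{tr}(V^\top\tilde NV)\}$, and likewise for the first term. Thus $f=g+\mu^2h$ is convex on $\mathcal D$, and it equals $\Phi_\mu$ at admissible policies.

**Step 2. A comparison point.** Let $\nu_\mu=(1-\mu)\nu_\star+\mu\nu_0$. We have $Z(\nu_\star)\succeq0$ and $\tilde N(\nu_\star)=0$, so concavity gives
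$$Z(\nu_\mu)\succeq\mu Z_0,\qquad\tilde N(\nu_\mu)\succeq\mu P_0^{-1}N_0P_0^{-1}.$$
Also $0\prec X_\mu\preceq P_\star^{-1}$. Hence $\nu_\mu\in\mathcal D$, and by (5.3),

$$f(\nu_\mu)\le\mu\Big(g(\nu_0)+\operatorname{tr}Z_0^{-1}+\|P_\star^{-1}\|^2\|P_0\|^2\operatorname{tr}N_0^{-1}\Big)\le\Omega\mu.\tag{5.6}$$

**Step 3. A curve of speed $O(\sqrt\mu)$.** Let $\nu$ be the point of $K$, and let $\nu(t)=\nu+t(\nu_\mu-\nu)$. Equation (4.1) holds along this line, because it holds at $\nu$, $\nu_0$ and $\nu_\star$.

Proposition 5.1 gives $\|\nu-\nu_\star\|\le c\sqrt\mu$ and $\|X-P_\star^{-1}\|\le c\mu$. Applied to $\tilde K_0\in\mathcal K_1$, it also gives $\|\nu_0-\nu_\star\|\le c$. Therefore
$$\|\dot\nu\|\le c\sqrt\mu,\qquad\|\dot X\|\le c\mu.$$

For small $|t|$, recover from $\nu(t)$ the matrices
$$P=X^{-1},\quad Z=Z(\nu),\quad L=PH,\quad F=YZ^{-1},\quad N=P\tilde N(\nu)P.$$
By (5.5), at $t=0$ we have $\|\dot P\|\le c\mu$ and $\|\dot Z\|,\|\dot L\|,\|\dot F\|\le c\sqrt\mu$. Differentiating (4.3), with $N$ in place of $DD^\top$, gives
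$$\dot N=-\operatorname{He}\big((A-LC)\dot P+\dot LW_2E^\top\big).$$
Since $\|E\|\le c\sqrt\mu$, both terms are of order $\mu$. So $\|\dot N\|\le c\mu$, which is small enough to offset the size of $D^{-1}$. Indeed, set
$$D(t)=D\big(D^{-1}N(t)D^{-\top}\big)^{1/2}.$$
Then $D(0)=D$ and $D(t)D(t)^\top=N(t)$, and $\dot D(0)=\frac12\dot ND^{-\top}$ has norm at most $c\sqrt\mu$.

The curve $\theta(t)=(P,Z,L,F,D)(t)$ thus satisfies (4.1) and (4.3), with $\|\dot\theta(0)\|\le c\sqrt\mu$. Lift it to $K(t)$ by Lemma 4.3. By (5.6) and the convexity of $f$,
$$\Phi_\mu(K)-\Omega\mu\le f(\nu)-f(\nu_\mu)\le-\frac d{dt}f(\nu(t))\Big|_{t=0}=-\langle\nabla\Phi_\mu(K),\dot K(0)\rangle\le c\sqrt\mu\,\|\nabla\Phi_\mu(K)\|.\qquad∎$$

**Concluding the proof.** Fix one value of $c$ for which Propositions 5.2 and 5.3 hold, and put $\mathcal C=8c^2$. Suppose that $\tilde K_s\in\mathcal K_\mu$, where $\mu=\mu_s\ge\underline\mu$.

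The gradient step has length at most $\eta c\sqrt\mu\le\sqrt\mu/c$. By Proposition 5.2, $K_{s+1}$ is admissible and
$$\Phi_\mu(K_{s+1})\le\Phi_\mu(\tilde K_s)-\frac\eta2\|\nabla\Phi_\mu(\tilde K_s)\|^2.$$

If $\Phi_\mu(\tilde K_s)\le2\Omega\mu$, the right side is at most $4\Omega\mu_{s+1}$, because $\kappa\le\frac12$.

Otherwise, Proposition 5.3 and $\Omega\ge1$ give $\|\nabla\Phi_\mu(\tilde K_s)\|^2\ge\Omega\mu/c^2$. Then
$$\Phi_\mu(K_{s+1})\le4\Omega\mu\Big(1-\frac\eta{8c^2}\Big)\le4\Omega\mu_{s+1}.$$

The potential is increasing in $\mu$ and invariant under reconditioning. Hence $\tilde K_{s+1}\in\mathcal K_{\mu_{s+1}}$ whenever $\mu_{s+1}\ge\underline\mu$. By induction,
$$\mathcal L(K_s)-\mathcal L_\star\le\Phi_{\mu_s}(K_s)\le4\Omega\mu_s.\qquad∎$$

## 6 Conclusion

Regularized policy search converges linearly for output estimation. With a learned dither, it also converges globally for LQG, at a linear rate when the optimal controller is controllable.

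Two limitations are shared with [1]. The oracles are exact and involve the covariance of the plant state. The constants depend polynomially on inverse informativity, which can be very large in high dimension. We also leave open whether LQG admits a linear rate when $Z_\star$ is singular.

## Appendix A. Random Initializations (Proof of Lemma 3.2)

Almost every $D_K$ is invertible. By Cramer's rule applied to (2.2), $\det\Sigma_{12}$ agrees with a single rational function of $K$ on the whole stabilizing set. It therefore suffices to exhibit one informative policy. If $Z_\star\succ0$, take $K_\star$.

If $(A,B)$ is controllable, choose $F_0$ so that $A+BF_0$ has distinct eigenvalues, all on the imaginary axis. This matrix is similar to a skew-symmetric one, so $\operatorname{He}((A+BF_0)\Xi)=0$ for some $\Xi\succ0$.

Take $L=L_\star$ and $D=I$, and let $P\succ0$ solve (4.3). For large $\tau$, put
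$$Z=P_\star+Z_\star+\tau\Xi-P\succ0,\qquad F=(F_\star Z_\star+\tau F_0\Xi)Z^{-1}.$$
Then (4.1) holds, since it holds for $K_\star$. Define $\hat A$ by (4.2). By Lemmas 4.1 and 4.5, the policy $(\hat A,L,F,D)$ is stabilizing with covariance $\Sigma(P,Z)$. Hence it is informative. ∎

## Appendix B. Reducing the Filter Order (Proof of Corollary 3.3)

If $r=0$, then $L_\star=0$ and the Kalman filter outputs zero. Let $r\ge1$. We construct an equivalent OE instance of dimension $r$.

**The reduced instance.** Let the columns of $U\in\mathbb R^{n\times r}$ be an orthonormal basis of the range of $Z_\star$. This range is the reachable subspace of $(A,L_\star)$. Hence $AU=U\bar A$ and $L_\star=U\bar L$ for some $\bar L$ and some Hurwitz $\bar A$. Put
$$\bar P=(U^\top P_\star^{-1}U)^{-1},\qquad\Pi=\bar PU^\top P_\star^{-1},\qquad P^\perp=P_\star-U\bar PU^\top.$$
Then $\Pi U=I$ and $P^\perp=(I-U\Pi)P_\star$. It follows that
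$$\Pi P^\perp=0,\qquad P^\perp=(I-U\Pi)P_\star(I-U\Pi)^\top\succeq0,\qquad P^\perp C^\top=(I-U\Pi)L_\star W_2=0.$$

The reduced instance has data $\bar A$, $\bar C=CU$, $\bar G=GU$, $\bar W_1=\Pi W_1\Pi^\top$ and $W_2$. Since $\Pi\Pi^\top\succeq\Pi UU^\top\Pi^\top=I$, we have $\bar W_1\succeq\lambda_{\min}(W_1)I$.

By (2.3),
$$\operatorname{He}(AP^\perp)+W_1=U\big[\bar LW_2\bar L^\top-\operatorname{He}(\bar A\bar P)\big]U^\top.$$
Multiplying by $\Pi$ on the left and $\Pi^\top$ on the right shows that the bracket equals $\bar W_1$. Also $\bar L=\Pi L_\star=\bar P\bar C^\top W_2^{-1}$. So $\bar P$ solves the reduced filter Riccati equation, and it is the stabilizing solution by (F2).

**Equivalence.** Take a stable filter of any order. Let $\bar\Sigma$ be its covariance on the reduced instance, and put $\mathcal U=\operatorname{diag}(U,I)$. We have
$$A_{\rm cl}\,\mathcal U=\mathcal U\bar A_{\rm cl},\qquad CP^\perp=0,\qquad\operatorname{He}(AP^\perp)+W_1=U\bar W_1U^\top.$$
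Substitution into (2.2) therefore shows that
$$\Sigma=\mathcal U\bar\Sigma\,\mathcal U^\top+\operatorname{diag}(P^\perp,0).$$
Consequently,
$$\Sigma_{12}=U\bar\Sigma_{12},\qquad Z_K=U\bar Z_KU^\top,\qquad\mathcal L=\bar{\mathcal L}+\operatorname{tr}(GP^\perp G^\top),$$
where the middle identity holds whenever $\Sigma_{22}\succ0$. The optimal costs $\operatorname{tr}(GP_\star G^\top)$ and $\operatorname{tr}(\bar G\bar P\bar G^\top)$ differ by the same constant. Moreover,
$$Z_\star=\Sigma_{11}-P_\star=U(\bar\Sigma_{11}-\bar P)U^\top=U\bar Z_\star U^\top,$$
so $\bar Z_\star\succ0$.

**Part 1.** Every stable filter has $\operatorname{rank}\Sigma_{12}\le r$. Equality holds at the original Kalman filter, of order $n$, and at the reduced one, of order $r$. The minors of $\Sigma_{12}$ are rational in $K$, so equality holds almost everywhere at both orders.

**Part 2.** On stable filters of order $r$ with $\operatorname{rank}\Sigma_{12}=r$, we have $\operatorname{tr}Z_K^\dagger=\operatorname{tr}\bar Z_K^{-1}$. The iteration is therefore exactly IR-PG on the reduced instance. The formulas above give $\bar C_{\rm sys}\le C_{\rm sys}$ and $\bar{\mathcal L}_\lambda(K_0)\le\mathcal L_\lambda(K_0)$, so Theorem 1 applies. ∎
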